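\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\O{\Omega}
\def\s{\sigma}
\def\d{\delta}
\def\e{\varepsilon}
\def\l{\lambda}
\def\t{\tau}
\def\n{\nabla}
\def\p{\partial}
\def\st{\mathrm{s}}
\def\rmw{\mathrm{w}}
\def\dev{\mathfrak{d}}
\def\cA{\mathcal{A}}
\def\cD{\mathcal{D}}
\def\cE{\mathcal{E}}
\def\cF{\mathcal{F}}
\def\cH{\mathcal{H}}
\def\cL{\mathcal{L}}
\def\cR{\mathcal{R}}
\def\one{\mathbf{1}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\begin{document}

\title[Cucker--Smale equation with additive noise]{Flocking and relaxation for the kinetic Cucker--Smale equation with additive noise}
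\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the kinetic Cucker--Smale equation on the torus with noise of constant intensity, for which the $H$-theorem fails. We prove that all solutions of finite energy flock, in every dimension, at every noise level, and for smooth kernels of arbitrarily short range: the velocity variance enters a fixed bounded interval and the flock becomes uniformly thick.

We then prove exponential relaxation to the Maxwellian for large data in three cases: in dimension one at every noise level, in all dimensions for large noise, and in all dimensions for small noise and positive kernels. For short range kernels in higher dimensions we also obtain relaxation of thick, nearly aligned data at small noise, and stability of the Maxwellian at every noise level. In one dimension and at small noise, the entropy is replaced by a comparison of the density with its own communication strength.
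\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper is concerned with the long time behavior of the equation
\begin{equation}\label{e:main}
\p_t f+v\cdot\n_x f+\n_v\cdot\big((\rmw-\st v)f\big)=\s\Delta_v f,\qquad x\in\O=\R^n/\Z^n,\quad v\in\R^n .
\end{equation}
The unknown $f(t)$ is a probability measure and $\s>0$ is a constant. The coefficients are
\[
\st=\phi\ast\rho,\qquad \rmw=\phi\ast j,\qquad \rho=\int f\,dv,\qquad j=\int vf\,dv ,
\]
and $\st$ is called the communication strength. Throughout, the kernel satisfies
\begin{equation}\label{e:phi}
\phi\in C^\infty(\O),\qquad \phi(-x)=\phi(x),\qquad \phi\geq c_0\one_{|x|<r_0},\qquad \int_\O\phi\,dx=1
\end{equation}
for some $c_0>0$ and $0<r_0<\frac12$. The size of the torus and the integral of $\phi$ have been normalized by rescaling space and time, which changes the value of $\s$.

Equation \eqref{e:main} describes the Cucker--Smale system \cite{CS} when each agent is subject to an independent white noise,
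\[
dx_i=v_i\,dt,\qquad dv_i=\frac1N\sum_{k=1}^N\phi(x_i-x_k)(v_k-v_i)\,dt+\sqrt{2\s}\,dB_i .
\]
Ha, Lee and Levy \cite{HLL} analyzed this system for constant kernels, and bounded the velocity variance for kernels with a positive lower bound; see also \cite{CM,CDP,Ped}. Bolley, Ca\~nizo and Carrillo \cite{BCC} justified the mean-field limit, and Karper, Mellet and Trivisa \cite{KMT} constructed weak solutions.

A central question in collective dynamics is whether short range communication produces global order. Without noise, two groups of agents can circle the torus along disjoint tracks and never interact, see \cite{S-GAC}. Noise is expected to destroy such states and to drive $f$ to the Maxwellian
\[
\mu_{\s,\bar u}=(2\pi\s)^{-n/2}e^{-|v-\bar u|^2/2\s},\qquad \bar u=\int v\,df_0 .
\]
This has been confirmed for a different equation, in which the diffusion $\s\Delta_v$ is replaced by $\s\st\Delta_v$. Duan, Fornasier and Toscani \cite{DFT} treated data near equilibrium, and Shvydkoy \cite{S-hypo,S-EA,S} treated large data, reaching all bounded data with a finite higher moment in \cite{S}. When the noise is proportional to the friction in this way, the relative entropy decreases. The entropy then bounds the energy, this bound yields uniform thickness of the flock, and thickness makes hypocoercivity available.

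None of these steps applies directly to \eqref{e:main}. The local equilibrium has temperature $\s/\st$, so dense regions are cold and dilute regions are hot. The relative entropy can increase, even arbitrarily close to equilibrium (Section~\ref{ss:energy}). For compactly supported kernels it is not even evident that the energy injected by the noise stays bounded. We know of no earlier relaxation result for \eqref{e:main} with a general non-constant kernel.

Our first result has no restriction on the dimension, the noise, or the size of the data.

\begin{theorem}[Flocking]\label{t:flock}
Let $n\geq1$, $\s>0$, and let $\phi$ satisfy \eqref{e:phi}. There are constants $C,\cE_*,\st_*>0$, depending only on $n,\phi,\s$, such that every weak solution of \eqref{e:main} with finite energy satisfies
\[
\int|v-\bar u|^2\,df(t)\leq\cE_*,\qquad \min_\O\phi\ast\rho(t)\geq\st_*,\qquad\text{for all } t\geq C\Big(1+\int|v-\bar u|^2\,df_0\Big).
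\]
\end{theorem}

Our second result identifies the limit.

\begin{theorem}[Relaxation]\label{t:relax}
Let $\phi$ satisfy \eqref{e:phi}. There are thresholds $\s_*,\s^*>0$, depending only on $n,\phi$, such that every weak solution of \eqref{e:main} with finite energy satisfies
\begin{equation}\label{e:relax}
\|f(t)-\mu_{\s,\bar u}\|\leq Ce^{-\l t}
\end{equation}
in each of the following cases:
\begin{itemize}
\item[(a)] $n=1$ and $\s>0$ is arbitrary;
\item[(b)] $n\geq1$ and $\s\geq\s^*$;
\item[(c)] $n\geq1$, $\s\leq\s_*$, $\phi>0$ on $\O$, and $f_0$ has a finite fourth moment.
\end{itemize}
The rate $\l>0$ does not depend on the data. In case \textup{(c)}, $\l=c\s$ with $c=c(n,\phi)$.
\end{theorem}

The data may be singular measures, and in (c) the ratio $\max\phi/\min\phi$ is arbitrary. The order $\s$ of the rate is optimal: for $n=1$ no rate above $4\pi^2\s$ can hold for all data. For $n\geq2$ we do not reach all noise levels. In the remaining range we prove relaxation of thick, nearly aligned data at small noise (Proposition~\ref{p:small}) and stability of the Maxwellian for every $\s$ (Proposition~\ref{p:stab}).

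Let us describe the mechanisms. In Theorem~\ref{t:flock} we obtain thickness first and the energy bound afterwards. An agent whose velocity is shared by few others moves almost freely, runs into the rest of the flock, and dissipates a large amount of energy. Hence bounded dissipation forces the velocities to gather in boundedly many groups. The force that such a group exerts on its own members is bounded, so the noise spreads it over the torus.

Cases (a) and (c) of Theorem~\ref{t:relax} rest on the observation that \emph{the density relaxes toward its own strength}. Since $\rho=\phi\ast\rho$ forces $\rho=1$, this can replace the entropy. In one dimension, $\rho(t,x)$ is essentially an average of past values of $\st$, which gives a maximum principle. To prove this we use the first-order reduction of the noiseless one-dimensional model \cite{HKPZ,CCTT}, whose conserved velocity becomes a Brownian motion here. In higher dimensions the formal small noise limit of \eqref{e:main} is
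\begin{equation}\label{e:overdamped}
\p_t\rho+\n\cdot\Big(\frac{\rmw}{\st}\rho\Big)=\s\n\cdot\Big(\frac1\st\n\frac\rho\st\Big).
\end{equation}
Because $\p_t\st+\n\cdot\rmw=0$, the function $\st$ is an exact solution of \eqref{e:overdamped}, regarded as a linear equation for $\rho$. We transfer this fact to the kinetic equation, uniformly in time. The tools for the transfer are classical: perturbed test functions \cite{PSV} and the variable $x+v$, as in \cite{CT}. See \cite{HMVW,HLW} for small inertia limits with variable friction or alignment.

\subsection{Notation}
The total variation norm is $\|\cdot\|$; on densities it is the $L^1$-norm. We put $\Phi=\max\phi$. Fourier coefficients are $\hat g(k)=\int_\O e^{-ik\cdot x}g\,dx$ for $k\in2\pi\Z^n$. By \eqref{e:phi}, $\sup_{k\neq0}|\hat\phi(k)|<1$. All constants may depend on $n$ and $\phi$. Any further dependence is stated in each section.

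\section{Basic properties and description of the results}

\subsection{Weak solutions and characteristics}

\begin{definition}
A \emph{weak solution with finite energy} is a narrowly continuous curve $f(t)$, $t\geq0$, of probability measures on $\O\times\R^n$ which solves \eqref{e:main} in distributions and for which $\int|v|^2df(t)$ is locally bounded.
\end{definition}

Solutions exist for compactly supported data by \cite[Theorem 1.2]{BCC}. Truncation and the energy law below give them for all data of finite energy, because $\st$ and $\rmw$ pass to narrow limits with bounded energy. We never use uniqueness. For any solution, $\st$ and $\rmw$ are continuous in time with values in $C^\infty(\O)$, and
\begin{equation}\label{e:cont}
0\leq\st\leq\Phi,\qquad\int_\O\st\,dx=1,\qquad \p_t\st+\n\cdot\rmw=0 .
\end{equation}

We use the superposition principle \cite[Theorem 2.5]{Tre}: a narrowly continuous probability solution of a Fokker--Planck equation, whose coefficients are integrable against it, is the flow of marginals of a solution of the associated martingale problem. Thus $f(t)$ is the law of a process
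\begin{equation}\label{e:sde}
dX_t=V_t\,dt,\qquad dV_t=F_t\,dt+\sqrt{2\s}\,dB_t,
\end{equation}
where $B$ is a Brownian motion for a filtration $(\cF_t)$ and
\[
F_t=\rmw(t,X_t)-\st(t,X_t)V_t=\E'\big[\phi(X_t-X_t')(V_t'-V_t)\big].
\]
Primes denote an independent copy of the process, and $\E'$ averages over that copy only. By Cauchy--Schwarz,
\begin{equation}\label{e:FD}
|F_t|^2\leq\st(t,X_t)D_t,\qquad D_t:=\E'\big[\phi(X_t-X_t')|V_t'-V_t|^2\big].
\end{equation}

\subsection{Momentum, energy, and failure of the $H$-theorem}\label{ss:energy}
Since $\phi$ is even, the momentum is conserved. By Galilean invariance we assume from now on that $\E V_t=0$, and we write $\mu=\mu_{\s,0}$. The energy $\cE=\E|V_t|^2$ satisfies
\begin{equation}\label{e:energy}
\frac{d}{dt}\cE=2n\s-\cD,\qquad \cD=\E D_t\leq2\Phi\cE .
\end{equation}
If $f$ is a centered local Maxwellian with density $\rho(x)$ and temperature $T(x)$, a direct computation gives
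\[
\frac d{dt}\int\Big(\s f\log f+\frac{|v|^2}2f\Big)\,dv\,dx=n\int_\O\rho\,(\s-T)\Big(\st-\frac\s T\Big)dx .
\]
This is positive for $T=\s/\sqrt\st$ unless $\st\equiv1$. So the relative entropy is not a Lyapunov function.

\subsection{Thickness and connectivity}
Partition $\O$ into congruent cubes $Q_i$ of diameter less than $r_0/2$. Fix $r_1>0$ smaller than half their side, and a smooth function $\vartheta$ with $\one_{|x|<r_1/2}\leq\vartheta\leq\one_{|x|<r_1}$. Following \cite{S-EA,S}, we define the \emph{thickness} by
\[
\theta(\rho)=\min_\O\vartheta\ast\rho .
\]
We call the flock \emph{$\d$-connected} at time $t$ if either $\theta(\rho(t))\geq\d$ or $\min\phi\geq\d$.

\begin{lemma}\label{l:gap}
A $\d$-connected flock satisfies $\st\geq c$ and $\cD\geq c\,\cE$, where $c=c(\d)>0$.
\end{lemma}

\begin{proof}
This is clear if $\min\phi\geq\d$. Otherwise $\rho(Q_i)\geq\d$ for all $i$, so $\st\geq c_0\d$. Let $u_i$ and $e_i$ be the mean and the variance of $V$ conditioned on $X\in Q_i$. For adjacent cubes, $\cD\geq c_0\d^2(e_i+e_l+|u_i-u_l|^2)$. Summing along chains of adjacent cubes bounds the variance of $V$ by $C\d^{-2}\cD$.
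\end{proof}

\subsection{Two consequences of Girsanov's theorem}
We compare \eqref{e:sde} with the \emph{free process}, for which $F=0$, and with the \emph{Langevin process}, for which $F=-V$. Suppose the true force differs from one of these by $b_t$, and both processes have the same law at time $t_0$. Then the relative entropy of the true path law on $[t_0,t]$ with respect to the reference law satisfies
\begin{equation}\label{e:ent}
\mathrm{Ent}\leq\frac1{4\s}\,\E\int_{t_0}^t|b_\t|^2\,d\t .
\end{equation}
By Pinsker's inequality, the two laws are within $\sqrt{2\,\mathrm{Ent}}$ in total variation. We measure the deviation of the coefficients from equilibrium by
\[
\dev(t)=\|\st(t)-1\|_\infty+\s^{-1/2}\|\rmw(t)\|_\infty .
\]

\begin{lemma}\label{l:compare}
If $\cE\leq\Lambda\s$ on $[t_0,t]$, then, with $C=C(\Lambda)$ and $c=c(n)$,
\[
\|f(t)-\mu\|\leq\min\Big\{\|f(t_0)-\mu\|,\ Ce^{-c\min(\s,1)(t-t_0)}\Big\}+C\Big(\int_{t_0}^t\dev^2\,d\t\Big)^{1/2}.
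\]
In particular, if $\cE$ is bounded and $\dev(t)=O(e^{-\l t})$, then \eqref{e:relax} holds with rate $c\min(\l,\s,1)$.
\end{lemma}

\begin{proof}
By \eqref{e:ent} with $b=\rmw+(1-\st)V$, the last term bounds the distance from $f(t)$ to the law of the Langevin process started from $f(t_0)$. That process preserves $\mu$ and contracts total variation. Start it from a point $(x,v)$ and run it for a time $r\geq4$. Its velocity is Gaussian with mean $e^{-r}v$ and covariance $\s(1-e^{-2r})I$. Since $X_r+V_r=x+v+\sqrt{2\s}B_r$, the position conditioned on the velocity is a periodized Gaussian with variance at least $2\s(r-2)$ in each coordinate. So the law is within $C(e^{-c\s r}+e^{-r}(1+|v|/\sqrt\s))$ of $\mu$. Integrate this against $f(t_0)$. For the last statement take $t_0=t/2$.
\end{proof}

\begin{lemma}\label{l:hit}
For all $\Lambda,\s>0$ there is $p=p(\Lambda,\s)>0$ with the following property. Let $(X,V)$ solve \eqref{e:sde} on $[0,2]$ with any progressively measurable force such that
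\[
|F_t|\leq\Lambda(1+|V_t-V_0|)+\beta_t,
\]
where $\beta\geq0$ is progressively measurable. Then for all $t\in[1,2]$ and $x\in\O$,
\[
\P\big(|X_t-x|<r_1/2\,\big|\,\cF_0\big)\geq p-\P\Big(\int_0^2\beta\,d\t>r_1/8\,\Big|\,\cF_0\Big).
\]
\end{lemma}

\begin{proof}
Split $F=F^1+F^2$ with $|F^1|\leq\Lambda(1+|V-V_0|)$ and $|F^2|\leq\beta$. Let $R=2\sqrt n+1$ and
\[
U_\t=\int_0^\t F^1_r\one_{|V_r-V_0|\leq R+1}\,dr+\sqrt{2\s}B_\t .
\]
Let $A$ be the event that $\sup_{[0,2]}|U|<R$ and that $X_0+tV_0+\int_0^tU\,d\t$ is within $r_1/4$ of $x$ on $\O$. It occurs whenever $U$ stays within $r_1/8$ of the path $\t\mapsto2\t z/t^2$, for a suitable $\cF_0$-measurable $z$ with $|z|\leq\sqrt n/2$.

Under the Girsanov measure that removes the drift of $U$, the conditional probability of $A$ is therefore at least some $p_0(\s)>0$. The drift is bounded by $\Lambda(R+2)$, so Cauchy--Schwarz gives
\[
\P(A|\cF_0)\geq p:=p_0^2e^{-\Lambda^2(R+2)^2/\s}.
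\]
On $A\cap\{\int_0^2\beta\leq r_1/8\}$ the cutoff is never reached. Hence $V-V_0=U+\int F^2$ there, and $|X_t-x|<r_1/2$.
\end{proof}

\subsection{Gain of thickness}
Theorem~\ref{t:flock} follows from the next statement, in which the energy of the flock does not appear.

\begin{proposition}\label{p:thick}
For all $M,\s>0$ there is $\d=\d(M,\s)>0$ such that $\int_0^2\cD\,dt\leq M$ implies $\theta(\rho(t))\geq\d$ for all $t\in[1,2]$.
\end{proposition}

\subsection{Relaxation for short range kernels}
Case (c) of Theorem~\ref{t:relax} is part (i) of the following result with $\d=\min\phi$.

\begin{proposition}\label{p:small}
For every $\d>0$ there are $\s_*,c>0$ with the following property. Let $\s\leq\s_*$, and let $f_0$ have a finite fourth moment. Suppose that either
\begin{itemize}
\item[(i)] the flock is $\d$-connected for all large times, or
\item[(ii)] $\theta(\rho_0)\geq\d$ and $\int|v-\bar u|^4df_0\leq\s_*$.
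\end{itemize}
Then \eqref{e:relax} holds with $\l=c\s$.
\end{proposition}

The data in (ii) need not be close to equilibrium; for example, $\rho_0$ may be a sum of Dirac masses. Finally, the Maxwellian does not lose stability at any noise level.

\begin{proposition}\label{p:stab}
For all $n\geq1$ and $\s,\Lambda>0$ there is $\e_0>0$ such that \eqref{e:relax} holds whenever $\int|v-\bar u|^4df_0\leq\Lambda$ and $\|f_0-\mu_{\s,\bar u}\|\leq\e_0$.
\end{proposition}

\section{Gain of thickness and flocking}

In Sections~\ref{ss:iso}--\ref{ss:pthick} we assume $\int_0^2\cD\,dt\leq M$, and constants may depend on $M$ and $\s$. Let $\nu$ be the law of $V_0$, and let $\bar B(v,R)$ denote a closed ball in $\R^n$. Put
\[
\Delta=\sup_{t\leq2}|V_t-V_0|,\qquad\cA=1+\Delta^2+\int_0^2D_t\,dt .
\]
By \eqref{e:FD} and Doob's inequality, $\E\cA\leq C$. If $|V_0'-V_0|>R$, then $R^2\leq3(|V_t'-V_t|^2+\Delta^2+\Delta'^2)$. Hence, for all $R>0$,
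\begin{equation}\label{e:far}
\int_0^2\E'\big[\phi(X_t-X_t')\one_{|V_0'-V_0|>R}\big]\,dt\leq\frac{C\cA}{R^2}.
\end{equation}

\subsection{Isolated agents dissipate}\label{ss:iso}
For $v\in\R^n$, let $R(v)$ be the least positive integer $R$ such that $\nu(\bar B(v,R))\geq1/R$.

\begin{lemma}\label{l:iso}
There is a constant $C_1$ such that $\int R(v)\,d\nu(v)\leq C_1$.
\end{lemma}

\begin{proof}
Condition on $\cF_0$ and suppose that $R:=R(V_0)-1\geq1$. Then $\nu(\bar B(V_0,R))<1/R$. Consider the event $\{\cA\leq\kappa R\}$, where $\kappa\leq1$. On this event, \eqref{e:far} and \eqref{e:FD} give
\[
\int_0^2\st(t,X_t)\,dt\leq\frac CR,\qquad\int_0^2|F_t|\,dt\leq\Big(\frac{C\cA}R\Big)^{1/2}\leq\sqrt{C\kappa}.
\]
Fix $\kappa$ so that $\sqrt{C\kappa}\leq r_0/4$. On the event, $X_t$ then stays within $r_0/2$ of the free path
\[
X_t^0=X_0+tV_0+\sqrt{2\s}\int_0^tB_\t\,d\t .
\]
By \eqref{e:phi}, it follows that on the event
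\[
I:=\int_1^2\rho\big(t,\{x:|x-X_t^0|<r_0/2\}\big)\,dt\leq\frac1{c_0}\int_1^2\st(t,X_t)\,dt\leq\frac CR .
\]

On the other hand, for $t\in[1,2]$ the conditional law of $X_t^0$ has a density on $\O$ which is bounded below independently of $(X_0,V_0)$. So $\E[I|\cF_0]\geq2c_1$ for some $c_1>0$. As $I\leq1$, we get $\P(I\geq c_1|\cF_0)\geq c_1$. If $R>C/c_1$, this implies $\P(\cA>\kappa R|\cF_0)\geq c_1$. Since $\cA\geq1$, we have $R(V_0)\leq C\,\E[\cA|\cF_0]$ in all cases. Take expectations.
\end{proof}

\subsection{Formation of groups}

\begin{lemma}\label{l:groups}
There are points $a_1,\dots,a_J\in\R^n$, with $J\leq2C_1$, such that
\[
\nu(\bar B(a_1,C_1))\geq\frac1{C_1},\qquad\int\min_l|v-a_l|\,d\nu(v)\leq2C_1 .
\]
\end{lemma}

\begin{proof}
Let $U_0=\R^n$. As long as $U_{i-1}$ is not empty, let $a_i$ minimize the integer-valued function $R$ on $U_{i-1}$, and put
\[
R_i=R(a_i),\qquad U_i=\{v:\ |v-a_l|>2R(v)\text{ for all }l\leq i\}.
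\]
For $l<i$ we have $|a_i-a_l|>2R_i\geq R_i+R_l$, so the balls $\bar B(a_i,R_i)$ are disjoint.

Let $v\in\bar B(a_i,R_i)$. If $v\in U_{i-1}$, then $R(v)\geq R_i$. If not, then $2R(v)\geq|v-a_l|>R_i$ for some $l<i$. The ball has mass at least $1/R_i$, so it contributes at least $\frac12$ to $\int R\,d\nu$. By Lemma~\ref{l:iso}, $U_J$ is empty for some $J\leq2C_1$. This means that $\min_l|v-a_l|\leq2R(v)$ for all $v$. Finally, $R_1=\min R\leq C_1$.
\end{proof}

\subsection{Proof of Proposition~\ref{p:thick}}\label{ss:pthick}
Let $L_0=4C_1$. Numbers $L_{i+1}\geq2L_i$, depending only on $M$ and $\s$, will be chosen recursively below. By the pigeonhole principle, there is $i\leq2C_1$ such that no center satisfies $L_i<|a_l-a_1|\leq L_{i+1}$. Therefore
\begin{equation}\label{e:near}
|v-a_1|\leq L_i+\min_l|v-a_l|\qquad\text{whenever }|v-a_1|\leq L_{i+1}/2 .
\end{equation}
Indeed, the center nearest to $v$ is either within $L_i$ of $a_1$ or at distance at least $L_{i+1}/2$ from $v$.

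We work on the $\cF_0$-measurable event $\{|V_0-a_1|\leq C_1\}$, which has probability at least $1/C_1$. Split $F_t$ according to whether $|V_0'-V_0|\leq L_{i+1}/4$ or not. In the first part, \eqref{e:near} applies to $V_0'$. By Lemma~\ref{l:groups}, this part is at most
\[
\Phi\big(|V_t-V_0|+C_1+L_i+2C_1+\E'\Delta'\big)\leq\Lambda_i(1+|V_t-V_0|),
\]
where $\Lambda_i=CL_i$ does not depend on $L_{i+1}$. Let $\beta_t$ be the norm of the second part. By Cauchy--Schwarz and \eqref{e:far}, $\int_0^2\beta_t\,dt\leq C\cA/L_{i+1}$. Lemma~\ref{l:hit} and Markov's inequality now give
\[
\theta(\rho(t))\geq\frac{p(\Lambda_i,\s)}{C_1}-\frac C{L_{i+1}},\qquad1\leq t\leq2 .
\]
Choose each $L_{i+1}$ so large that the last term is at most half of the first. The proposition follows with $\d=\min_{i\leq2C_1}p(\Lambda_i,\s)/2C_1$. \qed

\subsection{Proof of Theorem~\ref{t:flock}}
Suppose that $\cE(t+2)>\cE(t)-1$. By \eqref{e:energy}, $\int_t^{t+2}\cD\,d\t\leq4n\s+1$. Proposition~\ref{p:thick} and Lemma~\ref{l:gap} then bound $\int_{t+1}^{t+2}\cE\,d\t$. Since $\frac d{dt}\cE\leq2n\s$, we obtain $\cE(t+2)\leq\cE_1$ for a constant $\cE_1=\cE_1(\s)$. Thus
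\[
\cE(t+2)\leq\max\{\cE(t)-1,\ \cE_1\}\qquad\text{for all }t\geq0 .
\]
Hence $\cE(t)\leq\cE_*:=\cE_1+4n\s$ for $t\geq2\cE(0)+2$. From that time on $\cD\leq2\Phi\cE_*$. Another application of Proposition~\ref{p:thick} bounds the thickness from below for $t\geq2\cE(0)+3$, and Lemma~\ref{l:gap} bounds $\st$. \qed

\section{Relaxation in one dimension}

Let $n=1$. Constants in this section may depend on $\s$. By Theorem~\ref{t:flock} and a shift of time, we may assume that $\cE\leq\cE_*$ and $\st\geq\st_*$ for all $t\geq0$. Note that $\st_*\leq1$.

\subsection{The natural velocity}
Let $\zeta(t,\cdot)$ be the periodic primitive of $\st-1$ with zero mean, and put $Z(t,x)=x+\zeta(t,x)$ for $x\in\R$. Since $\int\rmw\,dx=0$, \eqref{e:cont} gives
\[
\p_xZ=\st,\qquad\p_tZ=-\rmw,\qquad Z(t,x+1)=Z(t,x)+1 .
\]
Lift $X$ to $\R$. Then $\frac d{dt}Z(t,X_t)=-F_t$, and therefore
\begin{equation}\label{e:W}
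W_t:=V_t+Z(t,X_t)=W_0+\sqrt{2\s}B_t .
\end{equation}
So $X$ solves the first-order equation $\dot X=W-Z(t,X)$, and $W$ becomes uniformly distributed modulo $1$.

\subsection{A representation of the strength}
Fix $t\geq4$ and $x_0\in\O$, and put $t_0=t/2$ and $\psi=\phi(x_0-\cdot)$. For $z\in\R$, let $\tilde X_\t(z)$, $\t\geq t_0$, solve
\[
\frac d{d\t}\tilde X=z+\sqrt{2\s}(B_\t-B_{t_0})-Z(\t,\tilde X),\qquad\tilde X_{t_0}=z .
\]
Then $\tilde X_\t(z+1)=\tilde X_\t(z)+1$. When the argument $z$ is omitted, it is uniform on $[0,1)$ and independent of $B$. Put
\[
\Pi_\t=\exp\Big(-\int_\t^t\st(r,\tilde X_r)\,dr\Big).
\]

\begin{lemma}\label{l:rep}
Uniformly in $x_0$,
\begin{equation}\label{e:rep}
\st(t,x_0)-1=\E\Big[\psi(\tilde X_t)\int_{t_0}^t\Pi_\t\,(\st-1)(\t,\tilde X_\t)\,d\t\Big]+O(e^{-ct}).
\end{equation}
Moreover,
\begin{equation}\label{e:mass}
\E\Big[\psi(\tilde X_t)\int_{t_0}^t\Pi_\t\,d\t\Big]\leq1,\qquad\P(\tilde X_\t\in S)\geq\st_*|S|\quad\text{for all Borel }S\subset\O .
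\end{equation}
\end{lemma}

\begin{proof}
The paths $X$ and $\tilde X(W_{t_0})$ solve the same equation, and $\p_xZ\geq\st_*$. Hence
\[
|X_t-\tilde X_t(W_{t_0})|\leq e^{-\st_*t/2}\big(|V_{t_0}|+\|\zeta\|_\infty\big).
\]
The variable $W_{t_0}$ is independent of the later increments of $B$. By \eqref{e:W}, its law modulo $1$ is within $Ce^{-ct}$ of the uniform law. Thus
\begin{equation}\label{e:forget}
\st(t,x_0)=\E\psi(X_t)=\E\psi(\tilde X_t)+O(e^{-ct}).
\end{equation}

The Jacobian $J=\p_z\tilde X$ solves $\dot J=1-\st J$ with $J_{t_0}=1$. Therefore $0<J\leq1/\st_*$, and
\begin{equation}\label{e:J}
J_t=\Pi_{t_0}+\int_{t_0}^t\Pi_\t\,d\t,\qquad1-J_t=\int_{t_0}^t\Pi_\t\,(\st-1)(\t,\tilde X_\t)\,d\t .
\end{equation}
For each Brownian path, $z\mapsto\tilde X_\t(z)$ is a diffeomorphism of the circle. Changing variables gives $\E[h(\tilde X_\t)J_\t]=\int_\O h\,dx$ for every bounded $h$. The choices $h=\psi$ and $h=\one_S$ yield \eqref{e:mass}. Subtracting $\E[\psi(\tilde X_t)J_t]=1$ from \eqref{e:forget} and using \eqref{e:J} gives \eqref{e:rep}.
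\end{proof}

\subsection{The strong maximum principle}
Let $\l>0$ be small and let $T\geq t$. Put
\[
A=\sup_{\t\leq T}e^{\l\t}\|\st(\t)-1\|_\infty,\qquad g(\t,x)=Ae^{-\l\t}\mp(\st(\t,x)-1).
\]
The function $g(\t,\cdot)$ takes values in $[0,2Ae^{-\l\t}]$ and has mean $Ae^{-\l\t}$. So $g\geq\frac12Ae^{-\l\t}$ on a set $S_\t$ of measure at least $\frac13$.

The velocity $\tilde V=\frac d{d\t}\tilde X$ solves $d\tilde V=(\rmw-\st\tilde V)\,d\t+\sqrt{2\s}\,dB$ and starts from a bounded value. Hence $\E|\tilde V_\t|^2\leq C$. By \eqref{e:mass}, there is a constant $R$ such that the event
\[
\{\tilde X_\t\in S_\t,\ |\tilde V_\t|\leq R\}
\]
has probability at least $\st_*/6$. Let $\t\in[t-2,t-1]$. On this event, Lemma~\ref{l:hit} with $\beta=0$ bounds from below the conditional expectation of $\psi(\tilde X_t)$ given the past up to time $\t$. Also $\Pi_\t\geq e^{-2\Phi}$. Consequently
\[
\E\Big[\psi(\tilde X_t)\int_{t_0}^t\Pi_\t\,g(\t,\tilde X_\t)\,d\t\Big]\geq\kappa Ae^{-\l t},
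\]
where $\kappa\in(0,1)$ is independent of $t,T,x_0$ and $\l$.

Insert $\pm(\st-1)=Ae^{-\l\t}-g$ into \eqref{e:rep}. Using \eqref{e:mass} and $\Pi_\t\leq e^{-\st_*(t-\t)}$, we obtain
\[
\pm e^{\l t}(\st(t,x_0)-1)\leq A\Big(1-\kappa+\Phi\int_0^\infty e^{-\st_*r}(e^{\l r}-1)\,dr\Big)+Ce^{(\l-c)t}.
\]
For small $\l$ the right side is at most $(1-\kappa/2)A+C$. The same bound is trivial for $t\leq4$. Hence $A\leq2C/\kappa$ for every $T$, that is,
\[
\|\zeta(t)\|_\infty\leq\|\st(t)-1\|_\infty\leq Ce^{-\l t}.
\]

\subsection{Proof of Theorem~\ref{t:relax}(a) and optimality}
Since $\rmw(t,x)=\E[\phi(x-X_t)V_t]$ and the energy is bounded, $\p_t\rmw$ is bounded. From $\p_t\zeta=-\rmw$ we get
\[
h\|\rmw(t)\|_\infty\leq\|\zeta(t+h)-\zeta(t)\|_\infty+Ch^2 .
\]
The choice $h=e^{-\l t/2}$ gives $\dev(t)\leq Ce^{-\l t/2}$, and Lemma~\ref{l:compare} finishes the proof. \qed

By \eqref{e:W} we also have, for every solution,
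\[
e^{-4\pi^2\s t}\,|\E e^{2\pi iW_0}|=|\E e^{2\pi iW_t}|\leq|\E e^{2\pi i(X_t+V_t)}|+2\pi\|\zeta(t)\|_\infty\leq C\|f(t)-\mu\| .
\]
So the rate is at most $4\pi^2\s$ whenever $\E e^{2\pi iW_0}\neq0$, for instance when $f_0$ is a Dirac mass.

\section{Relaxation for small noise}

In this section we prove Proposition~\ref{p:small}. Put $\e=\sqrt\s\leq1$ and $K=n+5$. Constants may depend on $\d$, but not on $\s$ or on the solution. Only finitely many norms $C^k$ are used, so we suppress the dependence on $k$.

\subsection{The initial layer}
Individual velocities become of order $\e$. The next lemma shows that their local averages become of order $\s$.

\begin{lemma}\label{l:adj}
Suppose the flock is $\d$-connected on $[0,t]$, and let $m=\E|V_0|^4$. For $h\in C^\infty(\O)$, let $\chi$ solve
\[
\p_\t\chi=\st\chi-\phi\ast(\chi\rho),\qquad\chi(t)=h .
\]
Then for $0\leq\t\leq t$,
\begin{gather}
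\|\n\chi(\t)\|_{C^k}\leq Ce^{-c(t-\t)}\|\n h\|_{C^k},\label{e:chi}\\
\frac d{d\t}\E[\chi(\t,X_\t)V_\t]=\E\big[(V_\t\cdot\n\chi(\t,X_\t))V_\t\big].\label{e:dual}
\end{gather}
Furthermore,
\begin{equation}\label{e:layer}
\E|V_t|^4\leq C(\s^2+e^{-ct}m),\qquad|\E[h(X_t)V_t]|\leq C\|\n h\|_\infty\big(\s+e^{-ct}(m+m^{1/4})\big).
\end{equation}
\end{lemma}

\begin{proof}
In reversed time the equation reads $\p_r\chi=-\st\chi+\phi\ast(\chi\rho)$. It preserves constants and positivity. We claim that the oscillation of $\chi$ contracts by a fixed factor in a fixed time.

Normalize $0\leq\chi\leq1$, suppose $\theta\geq\d$, and fix a cube $Q$. Replacing $\chi$ by $1-\chi$ if necessary, we may assume that the integral of $\int_Q\chi\,d\rho$ over the next unit of time is at least $\d/2$. At the end of that unit, Duhamel's formula gives $\chi\geq c_0\d e^{-\Phi}/2$ on $Q$. In the same way, a lower bound $\alpha$ on a cube gives the lower bound $c_0\d e^{-2\Phi}\alpha$ on that cube and its neighbors one unit later. After finitely many steps $\chi\geq c$ on $\O$, which proves the claim. If $\min\phi\geq\d$, one step with $Q=\O$ suffices.

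Subtracting a constant from $\chi$, we get $\|\chi\|_\infty\leq Ce^{-cr}\|\n h\|_\infty$. For $|\alpha|\geq1$ we have $(\p_r+\st)\p^\alpha\chi=O(\|\chi\|_{C^{|\alpha|-1}})$. Since $\st\geq c$, \eqref{e:chi} follows by induction.

Identity \eqref{e:dual} follows from It\^o's formula, because the evenness of $\phi$ gives
\[
\E[\chi(X)\rmw(X)]=\E[(\phi\ast(\chi\rho))(X)V].
\]
Lemma~\ref{l:gap} and \eqref{e:energy} give $\cE\leq C\s+e^{-ct}\sqrt m$. Since $|\rmw|\leq\Phi\sqrt\cE$ and $\st\geq c$,
\[
\frac d{dt}\E|V|^4\leq-c\,\E|V|^4+C(\cE^2+\s^2).
\]
This proves the first bound in \eqref{e:layer}. For the second, integrate \eqref{e:dual} over $[0,t]$ and use \eqref{e:chi} and $\E V_0=0$.
\end{proof}

Choose $t_1$ so that $e^{-ct_1}(m+m^{1/4})\leq\s^2$, and move the origin of time to $t_1$. In Sections~\ref{ss:approx}--\ref{ss:close} we may thus assume that on an interval $[0,T]$ the flock is $\d$-connected and
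\begin{equation}\label{e:stand}
\E|V_t|^4\leq C\s^2,\qquad|\E[h(X_t)V_t]|\leq C\s\|\n h\|_\infty,\qquad\|\rmw\|_{C^k}\leq C\s .
\end{equation}
Define
\[
a_\st=\|\st-1\|_{C^2},\qquad a_\rmw=\s^{-1}\|\rmw\|_{C^2},\qquad a=a_\st+a_\rmw,\qquad Y=X+V .
\]
The quantity $a$ is bounded, but it is not assumed to be small.

\subsection{Comparison of the density with the strength}\label{ss:approx}
For $t\leq T$ and $h\in C^\infty(\O)$, let $\psi$ solve the adjoint of \eqref{e:overdamped} on $[0,t]$:
\begin{equation}\label{e:back}
\p_\t\psi+\frac\rmw\st\cdot\n\psi+\frac\s\st\n\cdot\Big(\frac{\n\psi}\st\Big)=0,\qquad\psi(t)=h .
\end{equation}

\begin{lemma}\label{l:approx}
The integral $\int\psi\,\st\,dx$ is independent of $\t$. There is $\gamma=\gamma(\d)>0$ such that
\begin{gather}
\|\n\psi(\t)\|_{C^3}\leq Ce^{-2\gamma\s(t-\t)}\|h\|_{C^K},\label{e:psi}\\
|\E h(Y_t)-\E\psi(0,Y_0)|\leq C\e\|h\|_{C^K}\sup_{\t\leq t}e^{-\gamma\s(t-\t)}a(\t).\label{e:approx}
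\end{gather}
\end{lemma}

The error in \eqref{e:approx} carries both the factor $\e$ and the deviation $a$. This is what will allow the estimates to close for all times.

\begin{proof}
By \eqref{e:cont},
\[
\frac d{d\t}\int\psi\,\st\,dx=0,\qquad\frac d{d\t}\int\psi^2\st\,dx=2\s\int\frac{|\n\psi|^2}\st\,dx .
\]
Subtract the constant $\int\psi\,\st\,dx$ from $\psi$. By the Poincar\'e inequality, $\|\psi\|_{L^2}$ then decays exponentially in the variable $r=\s(t-\t)$. In this variable \eqref{e:back} is uniformly parabolic, and its coefficients are bounded in $C^k$ by \eqref{e:stand}. The standard energy estimate
\[
\frac d{dr}\|\psi\|_{H^K}^2\leq-c\|\psi\|_{H^K}^2+C\|\psi\|^2_{L^2}
\]
and the embedding $H^K\subset C^4$ give \eqref{e:psi}.

Let $\cL=\p_\t+v\cdot\n_x+(\rmw-\st v)\cdot\n_v+\s\Delta_v$, and set
\[
\Gamma=\frac{\n\psi}\st,\qquad S=\frac{\n\Gamma}{2\st},\qquad\Psi_1=\psi+v\cdot\Gamma+v\cdot Sv .
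\]
A direct computation gives
\begin{equation}\label{e:L1}
\cL\Psi_1=\Big[\p_\t\psi+\rmw\cdot\Gamma+\frac\s\st\n\cdot\Gamma\Big]+\cR,
\end{equation}
where
\[
\cR=v\cdot\p_\t\Gamma+v\cdot(\p_\t S+v\cdot\n_xS)v+\rmw\cdot(S+S^\top)v .
\]
The bracket in \eqref{e:L1} vanishes by \eqref{e:back}.

Let $\cL^0,\Gamma^0,S^0,\Psi_1^0,\cR^0$ be the same expressions with $\st$ replaced by $1$ and $\rmw$ by $0$, but with the same function $\psi$. Put $e=\p_\t\psi+\s\Delta\psi$. The same computation gives $\cL^0\Psi_1^0=e+\cR^0$. Also $\cL^0[\psi(\t,x+v)]=e(\t,x+v)$. Our test function is
\[
\Psi=\Psi_1+\omega,\qquad\omega=\psi(\t,x+v)-\Psi_1^0 .
\]
It satisfies
\begin{equation}\label{e:LPsi}
\cL\Psi=(\cR-\cR^0)+\big(e(\t,x+v)-e(\t,x)\big)+\big(\rmw+(1-\st)v\big)\cdot\n_v\omega .
\end{equation}

Write $\varpi=\|\n\psi(\t)\|_{C^3}$. By \eqref{e:cont} and \eqref{e:back},
\[
\|\p_\t\st\|_{C^1}\leq C\s a,\qquad\|\p_\t\psi\|_{C^2}\leq C\s\varpi,\qquad|\n e|\leq C\s a\varpi .
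\]
Every term of $\Gamma-\Gamma^0$ and $S-S^0$ contains a factor $\st-1$ or $\n\st$. Therefore
\[
|\Gamma-\Gamma^0|+\|S-S^0\|_{C^1}\leq Ca\varpi,\qquad|\p_\t(\Gamma-\Gamma^0)|+|\p_\t(S-S^0)|\leq C\s a\varpi .
\]
Finally, $\omega$ is the remainder in a second order Taylor expansion, so $|\n_v\omega|\leq C\varpi|v|^2$. Inserting these bounds into \eqref{e:LPsi}, we obtain
\[
|\cL\Psi|\leq Ca\varpi\,(\s|v|+\s|v|^2+|v|^3),\qquad|\Psi-\psi(\t,x+v)|\leq Ca\varpi\,(|v|+|v|^2).
\]
By \eqref{e:stand}, the expectations of these two quantities are at most $C\s\e a\varpi$ and $C\e a\varpi$. It\^o's formula for $\Psi(\t,X_\t,V_\t)$ and \eqref{e:psi} give \eqref{e:approx}.
\end{proof}

Put $\l=\gamma\s$ and $\tn g=\sup_{t\leq T}e^{\l t}g(t)$. The number $\int h\,\st(t)\,dx=\int\psi(0)\st(0)\,dx$ is an average of $\psi(0)$. So Lemma~\ref{l:approx} implies, for all $h\in C^K$,
\begin{equation}\label{e:Y}
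\Big|\E h(Y_t)-\int h\,\st(t)\,dx\Big|\leq Ce^{-\l t}\big(1+\e\tn a\big)\|h\|_{C^K}.
\end{equation}

\subsection{Observables depending on velocity}
Let $P=V/\e$. Under $\mu$, the variables $Y$ and $P$ are independent, $Y$ is uniform, and $P$ is standard Gaussian. Let $\cH$ be the class of measurable functions $H(y,p)$ with $\|H(\cdot,p)\|_{C^K}\leq1+|p|^2$. Denote the equilibrium mean of $H$ by $\langle H\rangle$, and put
\[
N(t)=\sup_{H\in\cH}|\E H(Y_t,P_t)-\langle H\rangle| .
\]
By \eqref{e:stand}, $N\leq C$.

\begin{lemma}\label{l:N}
If $\s$ is small enough, then $\tn N\leq C(1+\tn{a_\st}+\e\tn a)$.
\end{lemma}

\begin{proof}
Let $L\geq8$ and $H\in\cH$. Under the Langevin process started from $(y,p)$, the expectation of $H$ at time $L$ is
\[
H_L(y,p)=\E H\big(y+\sqrt2\e B_L,\ e^{-L}p+\xi\big),\qquad\xi=\sqrt2\int_0^Le^{-(L-\t)}dB_\t .
\]
Conditionally on $B_L$, the coordinates of $\xi$ are independent Gaussians with variance
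\[
1-e^{-2L}-2(1-e^{-L})^2/L\in[\tfrac12,1].
\]
Put $q=e^{-L}p$. For $|q|\leq1$ we move the shift by $q$ onto this conditional density. For $|q|>1$ we use only the growth bound on $H$. With $C$ independent of $L$, this gives
\[
\|H_L(\cdot,p)-H_L(\cdot,0)\|_{C^K}\leq C(|q|+|q|^2)\leq Ce^{-L}(1+|p|^2).
\]
Fix $L$ so that $Ce^{-L}\leq\frac14$. Then $H_L=h(y)+\frac14\tilde H$, where $\|h\|_{C^K}\leq C$ and $\tilde H\in\cH$. Since $\langle H_L\rangle=\langle H\rangle$, we have for $t\geq L$
\begin{equation}\label{e:N1}
|\E H_L(Y_{t-L},P_{t-L})-\langle H\rangle|\leq\Big|\E h(Y_{t-L})-\int h\,\st(t-L)\,dx\Big|+Ca_\st(t-L)+\frac14N(t-L).
\end{equation}

For two probability measures $\pi$ and $\pi'$, the squared Hellinger distance is at most the relative entropy. By Cauchy--Schwarz,
\[
\Big|\int H\,d(\pi-\pi')\Big|^2\leq2\,\mathrm{Ent}(\pi|\pi')\int H^2\,d(\pi+\pi').
\]
Apply this to the true process and the Langevin process on $[t-L,t]$. By \eqref{e:ent} and \eqref{e:stand},
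\begin{equation}\label{e:N2}
|\E H(Y_t,P_t)-\E H_L(Y_{t-L},P_{t-L})|\leq C\sup_{[t-L,t]}(a_\st+\e a_\rmw).
\end{equation}
Take $\s$ so small that $e^{\l L}\leq2$. Combining \eqref{e:Y}, \eqref{e:N1}, \eqref{e:N2} with the bound $N\leq C$ on $[0,L]$, we get
\[
\tn N\leq\tfrac12\tn N+C(1+\tn{a_\st}+\e\tn a).\qedhere
\]
\end{proof}

\subsection{Proof of Proposition~\ref{p:small}(i)}\label{ss:close}
Moments propagate on finite time intervals, since the force in \eqref{e:sde} grows linearly. So, after a shift of time, \eqref{e:stand} holds for every $T$. Let $h=(\p^\alpha\phi)(x_0-\cdot)$ with $|\alpha|\leq K$. Then
\[
\p^\alpha(\st-\phi\ast\st)(t,x_0)=\E\big[h(Y_t-\e P_t)-h(Y_t)\big]+\Big(\E h(Y_t)-\int h\,\st(t)\,dx\Big).
\]
The function $h(y-\e p)-h(y)$ belongs to $C\e\cH$ and has zero equilibrium mean. Moreover $a_\st\leq C\|\st-\phi\ast\st\|_{H^K}$, because $\sup_{k\neq0}|\hat\phi(k)|<1$. With \eqref{e:Y} this gives
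\begin{equation}\label{e:as}
\tn{a_\st}\leq C\big(1+\e\tn a+\e\tn N\big).
\end{equation}

Next, $\p^\alpha\rmw(t,x_0)=\E[h(X_t)V_t]$. Integrate \eqref{e:dual} over $[0,t]$. The term at time zero is $O(\s e^{-ct})$, by \eqref{e:stand} and \eqref{e:chi}. The integrand equals $\s\,\E H(Y_\t,P_\t)$ with
\[
H(y,p)=\big(p\cdot\n\chi(\t,y-\e p)\big)p .
\]
The components of $H$ belong to $Ce^{-c(t-\t)}\cH$ and have zero mean in $y$. Hence
\[
a_\rmw(t)\leq Ce^{-ct}+C\int_0^te^{-c(t-\t)}N(\t)\,d\t .
\]
For $\l\leq c/2$ this implies $\tn{a_\rmw}\leq C(1+\tn N)$. Together with Lemma~\ref{l:N} and \eqref{e:as}, we obtain
\[
\tn a+\tn N\leq C+C\e\big(\tn a+\tn N\big).
\]
If $\e$ is small, then $\tn a\leq C$ for every $T$. So $\dev(t)\leq Ce^{-\gamma\s t}$, and Lemma~\ref{l:compare} finishes the proof. \qed

\subsection{Proof of Proposition~\ref{p:small}(ii)}
We return to the original time variable. By part (i), it suffices to find $\d'=\d'(\d)>0$ such that $\theta(\rho(t))>\d'$ for all $t$ when $\s_*$ is small.

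As long as $\theta\geq\d/2$, the second bound in \eqref{e:layer} gives
\[
|\p_t(\vartheta\ast\rho)|\leq C(\s+e^{-ct}\s_*^{1/4}).
\]
So for small $\s_*$ we have $\theta\geq\d/2$ on $[0,2\t_0/\s]$, where $\t_0=\t_0(\d)>0$. Put $t_1=\s^{-1/2}$ and $t_2=t_1+\t_0/\s$. For small $\s_*$, the time $t_1$ lies beyond the initial layer and $t_2\leq2\t_0/\s$.

Write \eqref{e:back} on $[t_1,t_2]$ in the time variable $\s\t$. It is a uniformly parabolic equation in divergence form with bounded drift, on an interval of length $\t_0$, and all bounds depend only on $\d$. The fundamental solution of such an equation has a Gaussian lower bound \cite{Aro}. So there is $q=q(\d)\in(0,1)$ such that all non-negative solutions satisfy
\begin{equation}\label{e:harnack}
\min_\O\psi(t_1)\geq q\int\psi(t_2)\,\st(t_2)\,dx .
\end{equation}
Choose $l$ such that the convolution power $\phi^{\ast l}$ is positive, and define
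\[
2\d'=\min\Big\{\frac\d2,\ q^l\min\phi^{\ast l}\int\vartheta\,dx\Big\}.
\]

Suppose that $T$ is the first time at which $\theta=\d'$. Then $T>t_2$. Decrease $\s_*$ so that $t_1$ also lies beyond the initial layer for $\d'$. Apply Lemma~\ref{l:approx} on $[t_1,T]$, with $\d'$ in place of $\d$. Since $a$ is bounded and $\E|V_T|\leq C\e$, \eqref{e:harnack} and the conservation of $\int\psi\,\st\,dx$ give, for smooth $h\geq0$,
\[
\int h\,d\rho(T)\geq q\int h\,\st(T)\,dx-C\e\|h\|_{C^K}=q\int\phi\ast h\,d\rho(T)-C\e\|h\|_{C^K}.
\]
Iterate this $l$ times, starting from $h=\vartheta(x_0-\cdot)$. We obtain $\theta(\rho(T))\geq2\d'-C\e$, which is a contradiction for small $\s_*$. \qed

\section{Large noise and stability of the Maxwellian}

Both remaining results follow from Volterra equations for the Fourier modes of $\rho$ and $j$, a method familiar from Landau damping \cite{MV}.

\subsection{Duhamel's formula}
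Fix $k\in2\pi\Z^n\setminus\{0\}$. For $\eta\in\R^n$ put
\[
\eta_\t=(1-e^{-\t})k+e^{-\t}\eta,\qquad g(\t,\eta)=\s\int_0^\t|\eta_r|^2\,dr .
\]
If $\t$ is the time remaining until $t$, the function $\exp(-ik\cdot x-i\eta_\t\cdot v-g(\t,\eta))$ solves the backward equation of the Langevin process. It\^o's formula therefore gives
\begin{equation}\label{e:duh}
\begin{split}
\E e^{-ik\cdot X_t-i\eta\cdot V_t}={}&e^{-g(t,\eta)}\,\E e^{-ik\cdot X_0-i\eta_t\cdot V_0}\\
&-i\int_0^te^{-g(\t,\eta)}\,\eta_\t\cdot\Big[\int\big(\rmw+(1-\st)v\big)e^{-ik\cdot x-i\eta_\t\cdot v}\,df\Big](t-\t)\,d\t .
\end{split}
\end{equation}
Setting $\eta=0$ gives $\hat\rho(t,k)$. Applying $i\n_\eta$ at $\eta=0$ gives $\hat\jmath(t,k)$. At $\eta=0$ we have
\begin{equation}\label{e:g}
g\geq c\s|k|^2\min(\t^3,\t),\qquad|\eta_\t|\leq|k|\min(\t,1),\qquad|\n_\eta g|\leq C\s|k|\min(\t^2,1).
\end{equation}
The zero modes of $\st-1$ and $\rmw$ vanish, so
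\begin{equation}\label{e:sum}
\dev\leq\sum_{k\neq0}|\hat\phi(k)|\big(|\hat\rho|+\s^{-1/2}|\hat\jmath|\big).
\end{equation}

\subsection{Proof of Theorem~\ref{t:relax}(b)}
Here constants do not depend on $\s$. We first bound the energy. Let $h=\s^{-1/4}$, and suppose that $\cE(t+2h)>\cE(t)-\s h$. Then $\int_t^{t+2h}\cD\,d\t\leq(4n+1)\s h$. By \eqref{e:FD} and \eqref{e:ent}, the path law on $[t,t+2h]$ is within $C\sqrt h$ of that of the free process.

On $[t+h,t+2h]$ the free position contains an independent Gaussian displacement of variance at least $\frac23\s^{1/4}$. So for large $\s$ we have $\theta\geq\frac12\int\vartheta\,dx$ on that interval. Lemma~\ref{l:gap} gives $\int_{t+h}^{t+2h}\cE\,d\t\leq C\s h$, and hence $\cE(t+2h)\leq C\s$. Thus, for all $t$,
\[
\cE(t+2h)\leq\max\{\cE(t)-\s h,\ C\s\}.
\]
After a shift of time we may therefore assume that $\cE\leq C\s$ for all $t\geq0$.

Now \eqref{e:duh} and \eqref{e:g} give, for $t\geq1$ and large $\s$,
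\[
|\hat\rho(t,k)|+\s^{-1/2}|\hat\jmath(t,k)|\leq Ce^{-t}+C\int_0^t\big(1+\sqrt\s|k|\min(\t,1)+g\big)e^{-g}\,\dev(t-\t)\,d\t ,
\]
where $g=g(\t,0)$. The kernel in the last integral, multiplied by $e^\t$, has integral at most $C\s^{-1/6}$ over $(0,\infty)$, uniformly in $k$. Also $\dev\leq C$ on $[0,1]$. By \eqref{e:sum}, the number $A=\sup_{t\leq T}e^t\dev(t)$ satisfies $A\leq C+C\s^{-1/6}A$. Hence $\dev(t)\leq Ce^{-t}$ for large $\s$, and Lemma~\ref{l:compare} applies. \qed

\subsection{Proof of Proposition~\ref{p:stab}}
Now constants may depend on $\s$ and $\Lambda$. Let
\[
N_2(t)=\int(1+|v|^2)\,d|f(t)-\mu| .
\]
By Cauchy--Schwarz, $\dev(0)\leq CN_2(0)\leq C\sqrt{\e_0}$. Let $[0,T]$ be an interval on which $\dev\leq\e_1$, where $\e_1\leq\frac12$ will be chosen below. There $\st\geq\frac12$ and $\rmw$ is bounded, so $\E|V_t|^4\leq C$ and $N_2\leq C\|f-\mu\|^{1/2}$. Lemma~\ref{l:compare}, with $t_0=\max(t-L,0)$, gives
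\begin{equation}\label{e:N2small}
\bar N:=\sup_{[0,T]}N_2\leq C\big(\e_0+e^{-cL}+\sqrt L\,\e_1\big)^{1/2}\qquad\text{for every }L\geq1 .
\end{equation}

In \eqref{e:duh}, write $f=\mu+(f-\mu)$. The Maxwellian does not contribute to the initial term, since $k\neq0$. Its contribution to the integral is
\[
I(\eta)=\int_0^tG(\t,\eta)\big(-i\eta_\t\cdot\hat\rmw+\s|\eta_\t|^2\hat\st\big)(t-\t)\,d\t,\qquad G(\t,\eta)=e^{-g(\t,\eta)-\s|\eta_\t|^2/2}.
\]
At $\eta=0$ we have
\[
G=G_k(\t):=e^{-\s|k|^2(\t-1+e^{-\t})},\qquad-i\eta_\t\cdot\hat\rmw=(1-e^{-\t})\,\p_t\hat\st ,
\]
the second identity by \eqref{e:cont}. Integrate by parts and use the cancellation
\[
\frac d{d\t}\big[(1-e^{-\t})G_k\big]+\s|k|^2(1-e^{-\t})^2G_k=e^{-\t}G_k .
\]
The result is
\[
I(0)=\int_0^te^{-\t}G_k(\t)\,\hat\st(t-\t)\,d\t-(1-e^{-t})G_k(t)\,\hat\st(0).
\]
In $i\n_\eta I(0)$, the derivative of the factor $\eta_\t$ in front of $\hat\rmw$ produces $e^{-\t}G_k\hat\rmw$. Every other term contains $\hat\st$ or $(1-e^{-\t})\p_t\hat\st$. After the same integration by parts,
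\[
i\n_\eta I(0)=\int_0^te^{-\t}G_k(\t)\,\hat\rmw(t-\t)\,d\t+O\Big(|k|^3e^{-ct}|\hat\st(0)|+|k|^3\int_0^te^{-c\t}|\hat\st(t-\t)|\,d\t\Big).
\]
By \eqref{e:g}, the terms containing $f-\mu$ contribute to $\hat\rho$ and $\hat\jmath$ at most
\[
C|k|^2\Big(e^{-ct}N_2(0)+\bar N\int_0^te^{-c\t}\dev(t-\t)\,d\t\Big).
\]

Since $G_k<1$ for $\t>0$ and $G_k$ decreases with $|k|$, there is $\l\in(0,c/2)$ such that
\[
\sup_{k\neq0}\int_0^\infty e^{(\l-1)\t}G_k(\t)\,d\t<1 .
\]
Let $\tn u=\sup_{t\leq T}e^{\l t}|u(t)|$. As $|\hat\st|\leq|\hat\rho|$ and $|\hat\rmw|\leq|\hat\jmath|$, we can absorb the main Volterra term, first for $\hat\rho$ and then for $\hat\jmath$. This gives
\[
\tn{\hat\rho}+\tn{\hat\jmath}\leq C|k|^5\big(N_2(0)+\bar N\tn\dev\big).
\]
By \eqref{e:sum}, $\tn\dev\leq C\sqrt{\e_0}+C\bar N\tn\dev$.

Using \eqref{e:N2small}, choose $L$ large, then $\e_1$ small, and then $\e_0$ small, so that $C\bar N\leq\frac12$ and $2C\sqrt{\e_0}<\e_1$. Then $\dev(t)\leq2C\sqrt{\e_0}\,e^{-\l t}<\e_1$ on $[0,T]$. By continuity this bound holds for all times, and Lemma~\ref{l:compare} finishes the proof. \qed

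\section{Further comments}

For $n\geq2$, two cases of large data relaxation remain open. The first is intermediate noise. Proposition~\ref{p:stab} shows that no steady state with bounded fourth moment can branch continuously off the Maxwellian, but it does not exclude steady or periodic states of large amplitude. The second is small noise with a compactly supported kernel and general data. By Proposition~\ref{p:small}(i), it would be enough to make the eventual thickness in Section~3 uniform as $\s\to0$. Our proof does not give this. The difficulty lies in regions where $\st\lesssim\s^{1/3}$, because there the friction is too weak for \eqref{e:overdamped} to be a good approximation.

The fact that $\st$ solves \eqref{e:overdamped} also provides that equation with a Lyapunov function. For smooth positive solutions,
\[
\frac d{dt}\int_\O\rho\log\frac\rho{\phi\ast\rho}\,dx=-\s\int_\O\frac1\rho\Big|\n\frac\rho{\phi\ast\rho}\Big|^2dx .
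\]
We do not know whether this identity has a kinetic counterpart.

\begin{thebibliography}{99}

\bibitem{Aro} D.~G. Aronson. Non-negative solutions of linear parabolic equations. \emph{Ann. Scuola Norm. Sup. Pisa (3)}, 22:607--694, 1968.

\bibitem{BCC} F.~Bolley, J.~A. Ca\~nizo, and J.~A. Carrillo. Stochastic mean-field limit: non-Lipschitz forces and swarming. \emph{Math. Models Methods Appl. Sci.}, 21(11):2179--2210, 2011.

\bibitem{CCTT} J.~A. Carrillo, Y.-P. Choi, E.~Tadmor, and C.~Tan. Critical thresholds in 1D Euler equations with non-local forces. \emph{Math. Models Methods Appl. Sci.}, 26(1):185--206, 2016.

\bibitem{CDP} P.~Cattiaux, F.~Delebecque, and L.~P\'ed\`eches. Stochastic Cucker--Smale models: old and new. \emph{Ann. Appl. Probab.}, 28(5):3239--3286, 2018.

\bibitem{CT} Y.-P. Choi and O.~Tse. Quantified overdamped limit for kinetic Vlasov--Fokker--Planck equations with singular interaction forces. \emph{J. Differential Equations}, 330:150--207, 2022.

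\bibitem{CM} F.~Cucker and E.~Mordecki. Flocking in noisy environments. \emph{J. Math. Pures Appl.}, 89(3):278--296, 2008.

\bibitem{CS} F.~Cucker and S.~Smale. Emergent behavior in flocks. \emph{IEEE Trans. Automat. Control}, 52(5):852--862, 2007.

\bibitem{DFT} R.~Duan, M.~Fornasier, and G.~Toscani. A kinetic flocking model with diffusion. \emph{Comm. Math. Phys.}, 300(1):95--145, 2010.

\bibitem{HKPZ} S.-Y. Ha, J.~Kim, J.~Park, and X.~Zhang. Complete cluster predictability of the Cucker--Smale flocking model on the real line. \emph{Arch. Ration. Mech. Anal.}, 231(1):319--365, 2019.

\bibitem{HLL} S.-Y. Ha, K.~Lee, and D.~Levy. Emergence of time-asymptotic flocking in a stochastic Cucker--Smale system. \emph{Commun. Math. Sci.}, 7(2):453--469, 2009.

\bibitem{HMVW} S.~Hottovy, A.~McDaniel, G.~Volpe, and J.~Wehr. The Smoluchowski--Kramers limit of stochastic differential equations with arbitrary state-dependent friction. \emph{Comm. Math. Phys.}, 336(3):1259--1283, 2015.

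\bibitem{HLW} J.~Huang, Y.~Lv, and W.~Wang. Small inertia limit of the distribution-dependent stochastic Cucker--Smale equation. arXiv:2611.06511, 2026.

\bibitem{KMT} T.~K. Karper, A.~Mellet, and K.~Trivisa. Existence of weak solutions to kinetic flocking models. \emph{SIAM J. Math. Anal.}, 45(1):215--243, 2013.

\bibitem{MV} C.~Mouhot and C.~Villani. On Landau damping. \emph{Acta Math.}, 207(1):29--201, 2011.

\bibitem{PSV} G.~C. Papanicolaou, D.~Stroock, and S.~R.~S. Varadhan. Martingale approach to some limit theorems. In \emph{Papers from the Duke Turbulence Conference}, Duke Univ. Math. Ser. III, 1977.

\bibitem{Ped} L.~P\'ed\`eches. Asymptotic properties of various stochastic Cucker--Smale dynamics. \emph{Discrete Contin. Dyn. Syst.}, 38(6):2731--2762, 2018.

\bibitem{S-hypo} R.~Shvydkoy. Global hypocoercivity of kinetic Fokker--Planck-alignment equations. \emph{Kinet. Relat. Models}, 15(2):213--237, 2022.

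\bibitem{S-EA} R.~Shvydkoy. Environmental averaging. \emph{EMS Surv. Math. Sci.}, 11(2):277--413, 2024.

\bibitem{S-GAC} R.~Shvydkoy. Generic alignment conjecture for systems of Cucker--Smale type. \emph{J. Evol. Equ.}, 24(2):Paper No. 19, 2024.

\bibitem{S} R.~Shvydkoy. Global well-posedness and relaxation for solutions of the Fokker--Planck-Alignment equations. arXiv:2412.20294, 2024.

\bibitem{Tre} D.~Trevisan. Well-posedness of multidimensional diffusion processes with weakly differentiable coefficients. \emph{Electron. J. Probab.}, 21:Paper No. 22, 2016.

\end{thebibliography}

\end{document}
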